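\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Dimension free Sobolev inequalities]{Best constants and optimal targets in dimension free Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary rearrangement invariant spaces $X,Y$ and every dimension $n>k$, we determine the best constant in $\|f\|_Y\le C\|D^kf\|_X$, up to factors depending only on $k$, for functions supported in the unit cube or in the ball of measure one. This identifies the optimal dimension free target of every $X$. We also sharpen the integral isoperimetric transference theorem of Mart\'in and Milman.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\ge1$ and rearrangement invariant (r.i.) spaces $X,Y$ on $(0,1)$. For an open set $\Omega\subset\mathbb R^n$ of measure one, let $\mathcal C(\Omega)$ be the least constant in
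\begin{equation}\label{sob}
\|f\|_Y\le\mathcal C(\Omega)\,\big\||D^kf|\big\|_X,\qquad f\in C_0^\infty(\Omega).
\end{equation}
The basic examples are the cube $Q_n=(-\frac12,\frac12)^n$ and the centered ball $B_n$ of measure one. Triebel \cite{Tr} asked for embeddings whose constants stay bounded as $n\to\infty$. For $k=1$ and $X=L^p$ one can take $Y=L^p(\log L)^{p/2}$ (cf. \cite{KS}, \cite{MMadv}). Fiorenza, Krbec and Schmeisser \cite{FKS} replaced this space by a small Lebesgue space, and showed that its fundamental function cannot be improved. For Besov spaces see \cite{Do}.

Mart\'in and Milman \cite[Theorem 2]{MM} traced this improvement to a transference principle. On a metric probability space with isoperimetric estimator $J$,
\begin{equation}\label{mm1}
\int_0^{1/2}\|(f^*-f^*(t))\chi_{(0,t)}\|_X\,G(t)\,dt\le\|Q\|_{X\to X}\big\||\nabla f|\big\|_X\int_0^{1/2}\frac{t\,G(t)}{J(t)}\,dt,
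\end{equation}
where $Qg(t)=\int_t^1g(s)\frac{ds}s$. By the same method they obtained \eqref{sob}, uniformly for large $n$, with the target
\begin{equation}\label{mm2}
\|f\|_{X_{k,\log}}=\int_0^1\|f^*\chi_{(0,t)}\|_X\frac{dt}{t(\log\frac1t)^{1-k/2}},
\end{equation}
provided that the lower Boyd index $\underline\alpha_X$ is positive \cite[Theorem 5]{MM}.

In a fixed dimension, the pairs $X,Y$ with $\mathcal C(\Omega)<\infty$ are described by the reduction principles of \cite{EKP}, \cite{KP} and \cite{CPS}; see \cite{Ku}, \cite{Ma} for recent descriptions of the resulting spaces. That criterion is the same for $Q_n$ and $B_n$, and it does not depend on the norm chosen for the tensor $D^kf$. Both distinctions turn out to matter when $n$ varies.

In this paper we compute $\mathcal C(Q_n)$ and $\mathcal C(B_n)$ for all $X$, $Y$ and $n>k$, up to factors depending only on $k$. Put $\Lambda(t)=\log(e/t)$ and
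\[
\begin{array}{lll}
N(t)=n,&\rho(t)=\infty&\text{for the ball},\\[2pt]
N(t)=\min\{n,\Lambda(t)\},&\rho(t)=N(t)/n&\text{for the cube}.
\end{array}
\]
Let $r=0$ if $|D^kf|$ is the operator norm, and $r=\lfloor k/2\rfloor$ if it is the Euclidean (Hilbert--Schmidt) norm. With $d=d(t,s)=\sqrt{N(t)}\,(s^{1/n}-t^{1/n})_+$, define
\begin{equation}\label{kernel}
\begin{gathered}
d_1=\min\{d,\rho(t)\},\qquad d_2=\min\{d,(s^{1/n}d)^{1/2},\rho(t)\},\\
K(t,s)=d_1^{k-2r}d_2^{2r},\qquad H_ng(t)=\int_t^1g(s)\,\partial_sK(t,s)\,ds .
\end{gathered}
\end{equation}
Our main result (Theorem \ref{main}) states that, in each case,
\[
\mathcal C\approx\sup\{\|H_ng^*\|_Y:\|g\|_X\le1\}.
\]
Throughout, the constants implicit in $\lesssim$ and $\approx$ depend only on $k$, unless we say otherwise. For the ball with the operator norm, $K=d^k$ is the kernel obtained by iterating the isoperimetric inequality, as in \cite{CPS}. The new features are the two truncations in \eqref{kernel} and the matching lower bounds.

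As a consequence we find the smallest dimension free target of every r.i. space (Theorem \ref{opt}). If $\underline\alpha_X>0$, it is $X_{k,\log}$ in all four cases. Without any assumption on $X$ we have, for all $n$ and $\Omega$,
\[
\|f\|_{(X^{[k]})_{k,\log}}\le c(k)\big\||D^kf|\big\|_X,
\]
where $X^{[k]}$ is the optimal range of $Q^k$ on $X$. This is best possible for balls and the operator norm. Near $L^\infty$ the cases separate. For instance, on cubes the optimal target of $\exp L^{1/\gamma}$ is given, for every $k$, by the norm
\begin{equation}\label{fact}
\sum_{j\ge1}\ \sup_{j!\le\Lambda(t)\le(j+1)!}\frac{f^{**}(t)}{\Lambda(t)^\gamma}.
\end{equation}
We also strengthen \eqref{mm1} itself (Theorem \ref{transf}). The new form applies to every $X$, and for $L^q$ its condition on $G$ is necessary as well as sufficient.

For the upper bounds we integrate along the rays of volume expanding maps. The use of mass transport for Sobolev inequalities goes back to Gromov (cf. \cite{CNV}), and we combine it with the elliptic rearrangement estimate of Maz'ya and Talenti. For the lower bounds on the cube we use Orlicz balls defined by a barrier function. Naor \cite{Na} used bodies of this kind to find large subsets of the cube with nearly Euclidean isoperimetric quotient.

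Section \ref{back} fixes notation and lists the known results we need. The two main theorems are proved in Section \ref{thm}, and Section \ref{appl} contains the optimal targets and examples.

\section{Background}\label{back}

\subsection{Rearrangement invariant spaces}
We follow \cite{BS}; in particular, r.i. spaces have the Fatou property. We write $f^*$ for the decreasing rearrangement of $|f|$ on $(0,\infty)$, $Pg(t)=\frac1t\int_0^tg$, and $f^{**}=Pf^*$. If $f^{**}\le g^{**}$, then $\|f\|_X\le\|g\|_X$. If $F\ge0$ decreases, then $(F(\cdot/c))^{**}\le cF^{**}$ for $c\ge1$.

A decreasing $g\ge0$ on $(0,1)$ equals $\int_{(0,1]}\chi_{(0,a)}\,d\nu(a)$ a.e., for some measure $\nu\ge0$. Hence \emph{an inequality between positive integral operators applied to decreasing functions need only be checked for $g=\chi_{(0,a)}$.} We use this repeatedly.

The r.i. space $X^{[k]}$ is defined by its associate norm
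\[
\|h\|_{(X^{[k]})'}=\|P^kh^*\|_{X'}.
\]
By duality, $\|g\|_{X^{[k]}}\le\|g\|_X$ and $\|Q^kg\|_{X^{[k]}}\le\|g\|_X$. By Boyd's theorem, $\underline\alpha_X>0$ if and only if $Q$ is bounded on $X$, and in that case $X^{[k]}=X$.

We say that $X$ satisfies a \textbf{lower $q$-estimate} with constant $\kappa$ if $\|(\|g_i\|_X)_i\|_{\ell^q}\le\kappa\|\sum g_i\|_X$ for disjointly supported $g_i$. This holds with $\kappa=1$ for $X=L^q$, and for every $X$ when $q=\infty$.

\subsection{Derivatives}
The operator norm of $D^jf(x)$ is its norm as a $j$-linear form. It is dominated by the Euclidean norm $(\sum|\partial_{i_1}\cdots\partial_{i_j}f|^2)^{1/2}$. For both norms, $|\partial_\xi D^jf|\le|\xi||D^{j+1}f|$. Both are multiplicative on tensor products and invariant under permutations of the indices, so the Leibniz rule and the chain rule give dimension free estimates. Note also that
\begin{equation}\label{diag}
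\Big|D^j\sum_i\varphi(x_i)\Big|^2\le\sum_i|\varphi^{(j)}(x_i)|^2,\qquad j\ge1.
\end{equation}

\subsection{Isoperimetry and transport}
The volume $\gamma_n$ of the unit ball satisfies $2\le\sqrt n\,\gamma_n^{1/n}\le\sqrt{2\pi e}$. Thus the isoperimetric profile of $\mathbb R^n$ is at least $J(s)=\sqrt n\,s^{1-1/n}$. If $u$ is Lipschitz with compact support, then $u^*$ is locally absolutely continuous, and we have the P\'olya--Szeg\H o inequality (cf. \cite{MMadv}, \cite{MM})
\begin{equation}\label{ps}
\big((-u^*)'J\big)^{**}\le|\nabla u|^{**}.
\end{equation}
Suppose in addition that $u\ge0$, that $u$ is smooth on $\{u>0\}$, and that $-\Delta u\le h$ there. Then the Maz'ya--Talenti estimate \cite{Ta} gives
\begin{equation}\label{tal}
(-u^*)'(s)\le s\,h^{**}(s)/J(s)^2\quad\text{a.e.}
\end{equation}

We also need a theorem of McCann \cite{Mc}. Let $T$ be the Brenier map between two bounded, compactly supported probability densities $p_0,p_1$. Then the image of $p_0\,dx$ under $(1-\theta)\mathrm{id}+\theta T$ has a density $p_\theta$, and $\theta\mapsto\int p_\theta^q$ is convex on $[0,1]$ for each $q>1$. Letting $q\to\infty$ gives
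\begin{equation}\label{mcc}
\|p_\theta\|_\infty\le\max\{\|p_0\|_\infty,\|p_1\|_\infty\}.
\end{equation}

\subsection{The kernels}
Write $H=H_n$. We have $H\chi_{(0,a)}=K(\cdot,a)$. The functions $d$, $d_1$, $d_2$, $K$ decrease in $t$ and increase in $s$, so $H$ preserves the cone of nonnegative decreasing functions. Put
\[
\sigma(t)=\sqrt{N(t)}\,t^{1/n}/n .
\]
For $\ell=\log(s/t)\ge0$,
\begin{equation}\label{elem}
\sigma(t)\,\ell\le d\le\frac{\sqrt{N(t)}}n\,s^{1/n}\min\{\ell,n\},\qquad n^{-1/4}d_1\le d_2\le d_1 .
\end{equation}
In particular $K=d^k$ when $\ell\le1$ and $s\le1$. Hence, for decreasing $g\ge0$,
\begin{equation}\label{loc}
\sigma(t)^kg(t)\lesssim K(t/e,t)\,g(t)\le Hg(t/e),\qquad0<t<1.
\end{equation}
Finally, set $t_0=1$ for the ball and $t_0=e^{1-n}$ for the cube. For $t\le t_0$ we have $N=n$ and $\sigma(t)=t^{1/n}/\sqrt n$, while $\rho=\infty$ or $\rho=1$, respectively.

\section{The main theorems}\label{thm}

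\begin{theorem}\label{main}
Let $n>k\ge1$, let $X,Y$ be r.i. spaces, and let $|D^kf|$ be either of the two norms. Put $\|H_n\|=\sup\{\|H_ng^*\|_Y:\|g\|_X\le1\}$. Then, with constants depending only on $k$:
\begin{enumerate}
\item for the kernel of the cube, $\mathcal C(Q_n)\approx\|H_n\|$;
\item for the kernel of the ball, $\sup_{|\Omega|=1}\mathcal C(\Omega)\approx\mathcal C(B_n)\approx\|H_n\|$.
\end{enumerate}
\end{theorem}

\subsection{The upper estimate}
In this subsection, either $\Omega=Q_n$ and $K$ is the kernel of the cube, or $\Omega$ is any open set of measure one and $K$ is the kernel of the ball. Fix $f\in C_0^\infty(\Omega)$, extended by zero, and put
\[
g=|D^kf|^*,\qquad\mathcal R(t)=Hg(t)+\sigma(t)^kg^{**}(t).
\]

\begin{lemma}\label{rays}
Let $E\subset\mathbb R^n$ be bounded, with $|E|=t>0$, and let $s_\tau=(t^{1/n}+\tau/\sqrt n)^n$. There is a measurable $\xi:E\to\mathbb R^n$ with $|\xi|\le1$ such that, for all integrable $h$ and all $\tau\ge0$,
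\[
\frac1t\int_E|h(x+\tau\xi(x))|\,dx\le h^{**}(s_\tau).
\]
\end{lemma}

\begin{proof}
Let $T$ be the Brenier map between the uniform measures on $E$ and on $t^{1/n}Q_n$, and put $\xi=T/(\sqrt n\,t^{1/n})$. By \eqref{mcc} and a dilation, the image of $\chi_E\,dx$ under $\mathrm{id}+zT$ has density at most $(1+z)^{-n}$. For $z=\tau/(\sqrt n\,t^{1/n})$ this bound equals $t/s_\tau$. The total mass is $t$, so the Hardy--Littlewood inequality gives the result.
\end{proof}

\begin{lemma}\label{point}
For $0<t\le t_0$ we have $f^{**}(t)\lesssim\mathcal R(t)$. Moreover, for $1\le j\le k$,
\begin{equation}\label{inter}
|D^{k-j}f|^{**}(t)\lesssim\int_t^1g(s)\,\partial_s\big(d_1(t,s)^j\big)\,ds+\sigma(t)^jg^{**}(t).
\end{equation}
\end{lemma}

\begin{proof}
In this proof we freeze $N=n$ and $\rho\in\{1,\infty\}$ at their values for $t\le t_0$, and we use \eqref{kernel} for all $0<t<s<\infty$. Let $u_i=|D^if|$. If $\rho=1$, integration along unit segments parallel to an edge of the cube gives
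\begin{equation}\label{slab}
u_i^{**}\le u_{i+1}^{**}.
\end{equation}

\emph{Step 1: one derivative.} Integrating along the rays of Lemma \ref{rays} and taking the supremum over $E$, we get
\[
u_i^{**}(t)\le\int_0^hu_{i+1}^{**}(s_\tau)\,d\tau+u_i^{**}(s_h),\qquad h>0.
\]
If $\rho=\infty$, let $h\to\infty$. If $\rho=1$, take $h=1$ and use \eqref{slab}. Since $d(t,s_\tau)=\tau$, in both cases
\begin{equation}\label{one}
u_i^{**}(t)\le2\int_t^\infty u_{i+1}^{**}(s)\,\partial_sd_1(t,s)\,ds.
\end{equation}

\emph{Step 2: two derivatives, Euclidean norm.} Let $u=u_i$ and $v=u_{i+2}$. We claim that
\begin{equation}\label{two}
u^{**}(t)\lesssim\mathcal I:=\int_t^\infty v^{**}(s)\,\partial_s\big(d_2(t,s)^2\big)\,ds.
\end{equation}
For $U=D^if$ and any vector $\xi$,
\[
U(x)=2U(x+h\xi)-U(x+2h\xi)+\int_0^h\!\!\int_0^h\partial_\xi^2U(x+(\tau+\tau')\xi)\,d\tau\,d\tau'.
\]
Since $\tau+\tau'\ge\max\{\tau,\tau'\}$, Lemma \ref{rays} yields
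\begin{equation}\label{march}
u^{**}(t)\le3u^{**}(s_h)+\int_0^h2\tau\,v^{**}(s_\tau)\,d\tau.
\end{equation}
Let $h_0=t^{1/n}/(1-n^{-1/2})$ and $b=s_{h_0}=h_0^n$. Then $d(t,s)\le s^{1/n}$ exactly when $s\le b$. Take $h=\min\{h_0,\rho\}$, so that the integral in \eqref{march} is at most $\mathcal I$. If $h=\rho=1$, then $u^{**}(s_1)\le v^{**}(s_1)\le\mathcal I$ by \eqref{slab}, and \eqref{two} follows.

Suppose now that $h=h_0<\rho$. We must bound $u^{**}(b)$. On $\{u>0\}$, Kato's inequality gives $-\Delta u\le|\Delta U|\le\sqrt n\,v$. By \eqref{tal},
\[
(-u^*)'(s)\le n^{-1/2}s^{2/n-1}v^{**}(s).
\]
Define $c\in(b,\infty]$ by $c^{1/n}d(t,c)=\rho^2$. On $(b,c)$ we have $\partial_s(d_2^2)=\partial_s(s^{1/n}d)\ge n^{-1/2}s^{2/n-1}$, so $u^*(b)-u^*(c)\le\mathcal I$. If $c=\infty$, then $u^*(c)=0$. Otherwise $u^*(c)\le v^{**}(c)\le\mathcal I$ by \eqref{slab}.

Finally, let $b'=s_{h/2}\le be^{-\sqrt n/2}$. Using $v^{**}(s)\le(1+b'/s)v^{**}(b')$, we find
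\[
u^{**}(b)-u^*(b)\le\frac1{\sqrt n\,b}\int_0^bs^{2/n}v^{**}(s)\,ds\le\frac{h^2}{\sqrt n}\Big(1+\frac n2e^{-\sqrt n/2}\Big)v^{**}(b')\lesssim\mathcal I,
\]
because $\mathcal I\ge(h/2)^2v^{**}(b')$. This proves \eqref{two}.

\emph{Step 3: iteration.} Let $K',K''$ be products of powers of $d_1$ and $d_2$. Monotonicity in the first variable gives
\[
\int_t^aK''(s,a)\,\partial_sK'(t,s)\,ds\le K'(t,a)K''(t,a).
\]
So, on decreasing functions, the composition of the corresponding operators is dominated by the operator built on $K'K''$. From \eqref{one} and \eqref{two} we obtain
\[
u_{k-j}^{**}(t)\lesssim\int_t^\infty g^{**}(s)\,\partial_s\widetilde K(t,s)\,ds,
\]
both for $\widetilde K=d_1^j$ and, when $j=k$, for $\widetilde K=K$.

It remains to bound the last integral by $\int_t^1g\,\partial_s\widetilde K\,ds+\sigma(t)^jg^{**}(t)$. For $g=\chi_{(0,a)}$ the integral equals $a\int_a^\infty\widetilde K(t,s)s^{-2}ds$. Note that $1-j/n\ge1/(k+1)$. If $a\le et$, then by \eqref{elem} this quantity is at most
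\[
\frac at\,\sigma(t)^j\int_0^\infty\ell^je^{-(1-j/n)\ell}d\ell\lesssim\sigma(t)^j\min\{1,a/t\}.
\]
If $a>et$, the concavity of $\ell\mapsto1-e^{-\ell/n}$ gives $d(t,ae^z)\le(1+z)e^{z/n}d(t,a)$ for $z\ge0$. Hence $\widetilde K(t,ae^z)\le(1+z)^je^{jz/n}\widetilde K(t,a)$, and the quantity is $\lesssim\widetilde K(t,a)$.
\end{proof}

The term $g^{**}$ in $\mathcal R$ is too large for spaces close to $L^1$. The next lemma will allow us to remove it.

\begin{lemma}\label{strong}
For $0<t\le t_0$ we have $\int_0^tf^*\sigma^{-k}\,ds\lesssim t\,\sigma(t)^{-k}\mathcal R(t)$.
\end{lemma}

\begin{proof}
Let $\tau=te^{-n}$, so that $\sigma(\tau)=\sigma(t)/e$. The integral over $(\tau,t)$ is controlled by Lemma \ref{point}. For $1\le j\le k$ and $u=|D^{k-j}f|$, integration by parts, \eqref{ps} and Hardy's lemma give
\begin{align*}
\int_0^\tau u^*\sigma^{-j}ds&=\frac n{n-j}\Big(\tau\sigma(\tau)^{-j}u^*(\tau)+\int_0^\tau(-u^*)'J\,\sigma^{1-j}ds\Big)\\
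&\lesssim\tau\sigma(\tau)^{-j}u^*(\tau)+\int_0^\tau|D^{k-j+1}f|^*\sigma^{1-j}ds.
\end{align*}
Iterating, and applying \eqref{inter} at $\tau$, we get
\[
\int_0^\tau f^*\sigma^{-k}ds\lesssim tg^{**}(t)+\sum_{j=1}^k\tau\sigma(\tau)^{-j}\int_\tau^1g(s)\,\partial_s\big(d_1(\tau,s)^j\big)\,ds.
\]
For $g=\chi_{(0,a)}$ the $j$-th term is $\tau(d_1(\tau,a)/\sigma(\tau))^j$. If $\tau<a\le t$, this is at most $\tau(e\log(a/\tau))^j\lesssim a=tg^{**}(t)$. If $a>t$, then \eqref{elem} gives
\[
d_1(\tau,a)\le d(\tau,t)+d_1(t,a)\le n\sigma(t)+n^{1/4}K(t,a)^{1/k}.
\]
The term is therefore $\lesssim n^ke^{-n}t\,(1+\sigma(t)^{-k}K(t,a))\lesssim t\sigma(t)^{-k}\mathcal R(t)$.
\end{proof}

For large subsets of the cube we use different rays, which move only the smallest coordinates.

\begin{lemma}\label{large}
If $\Omega=Q_n$ and $t_0<t\le1$, then $\int_{t^2/e}^tf^*\,ds\lesssim t\,\mathcal R(t)$.
\end{lemma}

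\begin{proof}
Translate the cube to $(0,1)^n$, and let $M=\lceil\Lambda(t)\rceil\le n$. For a point $x$ with distinct coordinates, let $I$ be the set of indices of its $M$ smallest coordinates. Let $\delta$ be the next smallest coordinate, with $\delta=1$ if $M=n$. Put
\[
\xi(x)=\delta e_{\min I}+M^{-1/2}\sum_{i\in I}(\delta-x_i)e_i,\qquad\Phi_\tau(x)=x-\tau\xi(x),\quad0\le\tau\le1.
\]
Then $|\xi|\le2\delta$, and $\Phi_1(x)$ lies outside the cube. By Taylor's formula,
\[
|f(x)|\lesssim\delta^k\int_0^1\tau^{k-1}|D^kf|(\Phi_\tau(x))\,d\tau.
\]
The map $\Phi_\tau$ decreases the coordinates in $I$ and fixes the others, so it preserves $I$ and $\delta$. For fixed values of the other coordinates, it is a homothety in the coordinates in $I$. Hence it is injective and multiplies measure by $(1+\tau/\sqrt M)^M\ge e^{\tau\sqrt M/2}$.

If $\delta>5M/n$, then at most $M$ coordinates lie below $5M/n$. By the exponential Chebyshev inequality, such points form a set of measure at most $e^{M-5(1-1/e)M}\le t^2/e$. Remove them from a set $E$ with $|E|=t$ and $\int_E|f|=\int_0^tf^*$. Integrating over the rest of $E$, we obtain
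\[
\frac1t\int_{t^2/e}^tf^*\,ds\lesssim\Big(\frac Mn\Big)^k\int_0^1\tau^{k-1}g^{**}\big(te^{\tau\sqrt M/2}\big)\,d\tau.
\]
Here $M/n\approx\rho(t)$ and $\sqrt M/n\approx\sigma(t)$. Let $g=\chi_{(0,a)}$. If $a\le t$, the right side is $\lesssim\sigma(t)^ka/t$. If $a>t$, it is
\[
\lesssim\min\{\rho(t),\sigma(t)(1+\log(a/t))\}^k\lesssim\sigma(t)^k+d_1(t,a)^k.
\]
In the latter case $d_1^k\approx K$, since $a^{1/n}\ge1/e$ and $d_1\le1$.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorem \ref{main}]
Let
\begin{gather*}
Z=\{t\le t_0:Hg(t)\le\sigma(t)^kg^{**}(t)\},\\
\psi(s)=\sup\{f^*(t)\sigma(t)^{-k}:t\in Z,\ t\ge s\},
\end{gather*}
with $\sup\emptyset=0$. Given $a>0$, put $z=\sup(Z\cap(0,a])$. Since $f^*\sigma^{-k}$ decreases on $(0,t_0]$, Lemma \ref{point} gives
\[
\psi\le f^*\sigma^{-k}\chi_{(0,z]}+Cg^{**}(a).
\]
By Lemma \ref{strong}, applied at points of $Z$, we have $\int_0^zf^*\sigma^{-k}\lesssim\int_0^zg$. Thus $\psi^{**}\lesssim g^{**}$. Now use Lemma \ref{point} off $Z$ and \eqref{loc} on $Z$:
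\begin{equation}\label{small}
f^*(t)\lesssim Hg(t)+H\psi(t/e),\qquad0<t<t_0.
\end{equation}
This proves the upper estimate in (2).

For the cube, let $\bar g$ equal $g^{**}(t_0)$ on $(0,t_0]$ and $g$ elsewhere. Then $\bar g$ decreases and $\bar g^{**}\le g^{**}$. Given $t>t_0$, put $\tau_0=t$ and $\tau_{j+1}=\tau_j^2/e$. Apply Lemma \ref{large} at every $\tau_j>t_0$. At these points $N(\tau_j)=2^jN(t)$, so summing geometric series gives
\begin{align*}
\int_{t_0}^tf^*&\lesssim\sum_{\tau_j>t_0}\Big(\tau_jHg(\tau_j)+\sigma(\tau_j)^k\int_0^{\tau_j}\bar g\Big)\\
&\lesssim\int_0^tHg+\int_0^t\Big(\frac{\sqrt{N(s)}}n\Big)^k\bar g(s)\,ds.
\end{align*}
For $s\ge t_0$ the last integrand is $\lesssim H\bar g(s/e)$, by \eqref{loc}. The same bound holds for $s<t_0$, where the integrand is constant. Together with \eqref{small} this gives $f^{**}\lesssim(H(g+\psi+\bar g))^{**}$. Hence $\|f\|_Y\lesssim\|H\|\,\|g\|_X$.
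\end{proof}

\subsection{The lower estimate}
Now $\Omega$ is $B_n$ or $Q_n$. A \emph{test function} is a function in $W^{k,\infty}(\mathbb R^n)$ that vanishes outside $\Omega$. By contraction, mollification and the Fatou property, \eqref{sob} extends to test functions.

\begin{proposition}\label{test}
There are test functions $F_a\ge0$, $0<a\le1$, with $|D^kF_a|\lesssim1$ and $|\{F_a\ne0\}|\le2a$, that have the following property. For every $t\in(0,1)$ there are at most $C(k)$ sets, each of measure at least $t/2$, such that for every $a>t$ the bound $F_a\gtrsim K(t,a)$ holds on one of them.
\end{proposition}

This implies the lower estimates in Theorem \ref{main}. Indeed, given a finite sum $g=\sum c_i\chi_{(0,a_i)}$ with $c_i>0$, let $f=\sum c_iF_{a_i}$. Then $|D^kf|^{**}\lesssim g^{**}$. On one of the sets attached to $t$ we have $f\gtrsim\sum c_iK(t,a_i)=Hg(t)$, so $f^*(t/3)\gtrsim Hg(t)$. Therefore $\|Hg\|_Y\lesssim\mathcal C(\Omega)\|g\|_X$. Monotone convergence extends this to all decreasing $g\ge0$.

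The functions $F_a$ are built from one profile. For $\lambda>0$ and $0<\delta\le\infty$, let $\Psi(u)=0$ for $u\le0$, and
\[
\Psi(u)=\big(u^{-1}+\delta^{-1}\big)^{2r-k}\big(u^{-2}+(\lambda u)^{-1}+\delta^{-2}\big)^{-r},\qquad u>0.
\]
Then $|\Psi^{(i)}(u)|\lesssim\Psi(u)/u^i$ for $i\le k$, and
\[
\Psi(u)\approx u_1^{k-2r}u_2^{2r},\quad\text{where }u_1=\min\{u,\delta\},\ u_2=\min\{u,\sqrt{\lambda u},\delta\}.
\]

\begin{lemma}\label{chain}
Let $\mu=\sqrt n\,\lambda$ for the operator norm and $\mu=\lambda$ for the Euclidean norm. Let $u$ be a $C^k$ function. Suppose that at some point $0<u\lesssim\sqrt n\,\lambda$ and, for $1\le j\le k$,
\[
|D^ju|\lesssim\delta^{1-j}\ \text{ if }j\ne2,\qquad|D^ju|\lesssim\delta^{-1}+\mu^{-1}\ \text{ if }j=2.
\]
Then $|D^j(\Psi\circ u)|\lesssim\delta^{k-j}$ at that point, for $0\le j\le k$. Here $\delta^0=1$.
\end{lemma}

\begin{proof}
The chain rule produces terms bounded by $\Psi(u)\prod_l(|D^{j_l}u|/u)$, with $\sum j_l=j$. Each factor is $\lesssim u_1^{-j_l}$, with one exception: for the Euclidean norm, a factor with $j_l=2$ is $\lesssim u_2^{-2}$. There are at most $r$ exceptional factors, and $u_2\le u_1$. So each term is $\lesssim u_1^{k-j}$.
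\end{proof}

\begin{proof}[Proof of Proposition \ref{test} for the ball]
Let $\lambda=a^{1/n}$ and $\delta=\infty$, and let $R\approx\sqrt n\,\lambda$ be the radius of $\lambda B_n$. Take $F_a=\Psi(u)$ with $u=(R^2-|x|^2)/R$. Lemma \ref{chain} gives $|D^kF_a|\lesssim1$. On $t^{1/n}B_n$ we have $u\ge R-|x|\gtrsim d(t,a)$, and so $F_a\gtrsim K(t,a)$.
\end{proof}

We turn to the cube. Fix a smooth $\eta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$.

\begin{lemma}\label{cubes}
For $0<a\le1$ there is a test function $\Theta_a\ge0$, vanishing outside $a^{1/n}Q_n$, such that $|D^k\Theta_a|\lesssim1$ and $\Theta_a\gtrsim(a^{1/n}-t^{1/n})^k$ on $t^{1/n}Q_n$ for all $t<a$.
\end{lemma}

\begin{proof}
Let $\varepsilon_j=2^{-j}a^{1/n}$ and $\alpha_j=\frac12a^{1/n}-2\varepsilon_j$. Put
\[
\Theta_a(x)=\sum_{j\ge2}\varepsilon_j^k\,\eta\Big(\sum_i\varepsilon_j^{-2k}(|x_i|-\alpha_j)_+^{2k}\Big).
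\]
By \eqref{diag}, the $k$-th derivative of the $j$-th term is $\lesssim1$. It vanishes outside the shell $\alpha_j<\|x\|_\infty<\alpha_{j+1}$, and these shells are disjoint. On $t^{1/n}Q_n$ the $j$-th term equals $\varepsilon_j^k$ as soon as $4\varepsilon_j\le a^{1/n}-t^{1/n}$.
\end{proof}

These functions miss the factor $\sqrt{N(t)}$ in $d$. We recover it by rounding the cubes.

\begin{lemma}\label{block}
There are $c_1\in(0,1)$ and $N_0\ge4$, depending only on $k$, with the following property. Let $N(b)\ge N_0$. Then there are sets $E_t$, $0<t<b$, with $|E_t|\ge t/2$, and test functions $\widetilde F_a\ge0$, $be^{-c_1N(b)}\le a\le b$, such that:
\begin{enumerate}
\item $|D^k\widetilde F_a|\lesssim1$ and $|\{\widetilde F_a\ne0\}|\le a$;
\item if $t<a$ and $N(t)\le2N(a)$, then $\widetilde F_a\gtrsim K(t,a)$ on $E_t$;
\item if $b<t_0$ and $t\le6^{-n}b$, then $\widetilde F_a\gtrsim K(t,a)$ on $t^{1/n}Q_n$.
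\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=b^{1/n}$, and let $c_0\in(0,1)$ be a constant to be chosen in Step 2. We distinguish two cases:
\[
\begin{array}{llll}
\text{(I)}&b\ge t_0:&M=\frac18\log\frac1b,&\beta=0;\\[3pt]
\text{(II)}&b<t_0:&M=\frac n8,&\beta=c_0/(2\lambda^2).
\end{array}
\]
Put $\delta=M/n\le\frac18$ and $m_0=c_0M$. Since $N(b)/16\le M\le N(b)/8$, we can make $M$ as large as we need by choosing $N_0$ last.

\emph{Step 1: the barrier.} Let $q=\lceil(\log M)^{2/3}\rceil\ge4k$, and define for $y\le2$
\[
w(y)=\sum_{i=2k}^qi\,y_+^i,\qquad W=w(1+w)^{k+1}.
\]
Then $w$ is convex and of class $C^k$. As $M\to\infty$, we have $Me^{-w(1)}\to0$ and $w(2)=M^{o(1)}$. We claim that, for $1\le j\le k$,
\begin{equation}\label{barrier}
|w^{(j)}|^2\lesssim W,\qquad|W^{(j)}|^2\lesssim MW.
\end{equation}
On $[0,\frac12]$ we have $w^{(j)}\lesssim y^k$ and $w\ge y^{2k}$. On $[\frac12,1]$ we have $w^{(j)}\lesssim z^{j+2}$ and $w\gtrsim z^2$, where $z=\min\{q,(1-y)^{-1}\}$. On $[1,2]$ we have $w^{(j)}\le q^jw$ and $w\gtrsim q^2$. This proves the first bound. The chain rule then gives $|W^{(j)}|^2\lesssim w(1+w)^{C(k)}$, which proves the second.

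For $|z|\le\frac12$, put $y(z)=2-(\frac12-|z|)/\delta$ and $V(z)=\beta z^2+w(y(z))$. The function $V$ is even and convex, and $y(z)\le0$ for $|z|\le\frac14$. Let
\[
S(x)=\sum_{i=1}^nV(x_i),\qquad A_m=\{x\in Q_n:S(x)\le m\},\qquad v_n(m)=|A_m|.
\]
Define $v_{n-1}$ in the same way, with the same $V$ and $n-1$ variables. By the Brunn--Minkowski inequality, $v_n$ and $v_{n-1}$ are log-concave. They are positive and continuous for $m>0$. If $x$ is uniformly distributed on $A_m$, then $x_1$ has the density
\[
\varphi_m(z)=v_{n-1}(m-V(z))/v_n(m),
\]
which is even and decreases in $|z|$.

\emph{Step 2: growth of the volume.} First,
\begin{equation}\label{slopeup}
\log\frac{v_n(m')}{v_n(m)}\le\frac{8M}m(m'-m),\qquad0<m<m'.
\end{equation}
In case (I) this follows from log-concavity, since $1\ge v_n(m)\ge v_n(0)=(1-4\delta)^n\ge e^{-8M}$. In case (II) it follows from $(m/m')A_{m'}\subset A_m$ and $n=8M$.

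Next we show that $v_{n-1}(m_0+1)\ge e\,v_{n-1}(m_0)$ if $c_0$ is small, whatever the value of $\beta\ge0$. Take $0<z'<z''<\frac12$ with $V(z')=\frac12$ and $V(z'')=1$. Convexity gives $(z''-z')V'(z'')\ge\frac12$, and \eqref{barrier} gives $z''V'(z'')\lesssim1/\delta$. Hence $z''-z'\gtrsim\delta z'$.

Let $x$ be uniformly distributed on $A_{m_0+1}$, and write $\varphi=\varphi_{m_0+1}$. By symmetry, $\mathbb EV(x_1)\le(m_0+1)/n\le2c_0\delta$. So
\[
\mathbb P(|x_1|>z')\le4c_0\delta\le\tfrac12,\qquad\text{and therefore}\qquad2z'\varphi(0)\ge\tfrac12.
\]
If the assertion were false, we would have $\varphi\ge\varphi(0)/e$ on $[z',z'']$. This would give $\mathbb P(|x_1|>z')\ge c(k)\delta$, which is impossible once we fix $c_0<c(k)/4$.

By log-concavity, we conclude that
\begin{equation}\label{slopedown}
v_{n-1}(m-z)\le e^{-z}v_{n-1}(m),\qquad m\le m_0,\ z\ge0.
\end{equation}
Integration in the remaining variable gives the same inequality for $v_n$.

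\emph{Step 3: the cutoff.} For a large constant $C_0=C_0(k)$, let
\[
U(y)=\frac{W(y)}{C_0M}+(y-1)_+^{2k},\qquad\zeta(x)=\eta\Big(\sum_iU(y(x_i))\Big).
\]
Since $U(2)\ge1$, the function $\zeta$ has compact support in $Q_n$. By \eqref{barrier}, $|U^{(j)}|^2\lesssim U$ and $|w^{(j)}|^2\lesssim MU$. Hence \eqref{diag} shows that, on the support of $\zeta$,
\begin{equation}\label{cut}
|D^j\zeta|\lesssim\delta^{-j},\qquad\Big|D^j\sum_iw(y(x_i))\Big|\lesssim\sqrt M\,\delta^{-j},\qquad1\le j\le k.
\end{equation}
Let $0<m\le m_0$. For $|z|\ge\frac14$, \eqref{slopedown} gives $\varphi_m(z)\le\varphi_m(\frac14)e^{-w(y(z))}\le2e^{-w(y(z))}$. The mean of $\sum U(y(x_i))$ over $A_m$ is therefore at most
\[
4M\int_0^2Ue^{-w}dy\le\frac{C(k)}{C_0}+4Me^{-w(1)}\le\frac14.
\]
By Markov's inequality,
\begin{equation}\label{half}
|A_m\cap\{\zeta=1\}|\ge\tfrac12|A_m|.
\end{equation}
This also holds for $m=0$, since $\zeta=1$ on $A_0$.

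\emph{Step 4: the functions.} Let $\theta=(b/v_n(m_0))^{1/n}$. We have $\frac13\le\theta\le1$. In case (I) this holds because $e^{-n}\le b=e^{-8M}\le v_n(m_0)\le1$. In case (II) we have $\lambda\le\frac12$, and $A_{m_0}$ contains $\lambda Q_n$ and lies in the ball of radius $\sqrt n\,\lambda/2$.

For $t\le b$, put
\[
m(t)=\inf\{m>0:\theta^nv_n(m)\ge t\},\qquad E_t=\theta\,(A_{m(t)}\cap\{\zeta=1\}).
\]
Then $m(t)\le m_0$, and $|E_t|\ge t/2$ by \eqref{half}. Moreover $\theta^nv_n(m(t))=t$ whenever $m(t)>0$. Take $c_1=c_0/32$. By \eqref{slopedown} for $v_n$, every $a$ in the stated range has $m(a)\ge m_0/2$. With $\Psi$ built on the present $\lambda$ and $\delta$, define
\[
u=\frac{\lambda\sqrt M}n\,(m(a)-S),\qquad\widetilde F_a(\theta x)=\zeta(x)\Psi(u(x)),
\]
and extend $\widetilde F_a$ by zero. It vanishes outside $\theta A_{m(a)}$, a set of measure $a$.

We check the hypotheses of Lemma \ref{chain} on $\{u>0\}\cap\operatorname{supp}\zeta$. Clearly $u\le\sqrt n\,\lambda$. By \eqref{cut}, the barrier contributes $\lesssim\delta^{1-j}$ to $|D^ju|$. In case (II) we have $\beta|x|^2\le m_0$, so the quadratic part contributes $\lesssim1$ to $|Du|$ and $\lesssim\mu^{-1}$ to $|D^2u|$. Now Lemma \ref{chain}, \eqref{cut} and the Leibniz rule prove (1).

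To prove (2), let $\ell=\log(a/t)$. Either $m(t)\le m_0/4$, or \eqref{slopeup} gives $\ell\lesssim m(a)-m(t)$. In both cases
\[
u\gtrsim\frac{\lambda\sqrt M}n\min\{\ell,M\}\quad\text{on }A_{m(t)}.
\]
Also $N(t)\le4N(b)\lesssim M$, so $\rho(t)\lesssim\delta$, and $a^{1/n}\le\lambda$. In case (II), and in case (I) with $\ell\le M$, \eqref{elem} gives $u\gtrsim d(t,a)$. Hence $\Psi(u)\gtrsim K(t,a)$. In case (I) with $\ell>M$ we have $\lambda\approx1$ and $u\gtrsim\delta$, so $\Psi(u)\gtrsim\delta^k\gtrsim K(t,a)$.

Under the hypotheses of (3), $\theta^{-1}t^{1/n}Q_n\subset\frac\lambda2Q_n$. On the latter cube $\zeta=1$ and $S\le m_0/4$. So $u\gtrsim\sqrt n\,\lambda\ge d(t,a)$ there, and (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test} for the cube]
We first note that, for $t<a$,
\begin{equation}\label{easy}
\Theta_a\gtrsim K(t,a)\text{ on }t^{1/n}Q_n\quad\text{if }N(t)\ge2N(a)\text{ or }N(a)\le N_0.
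\end{equation}
Indeed, if $N(t)\ge2N(a)$, then $\Lambda(a)\le n/2$ and $\log(a/t)\ge N(t)/2$. So $a^{1/n}-t^{1/n}\gtrsim\rho(t)$. In the remaining case $N(t)\le2N_0$, and $a^{1/n}-t^{1/n}\gtrsim d(t,a)$.

Let $b_0=e^{1-N_0}$. If $n<N_0$ or $a>b_0$, take $F_a=\Theta_a$. Otherwise, define $b_{i+1}=b_ie^{-c_1N(b_i)}$. For $a\in(b_{i+1},b_i]$, take $F_a=\Theta_a+\widetilde F_a$, where $\widetilde F_a$ comes from Lemma \ref{block} with $b=b_i$.

Fix $t$, and let $a>t$. By \eqref{easy} and Lemma \ref{block}(3), we have $F_a\gtrsim K(t,a)$ on $t^{1/n}Q_n$, except possibly when $a\in(b_{i+1},b_i]$, $N(t)<2N(a)$, and one of the following holds:
\begin{itemize}
\item $b_i\ge t_0$ and $N(t)/4\le\Lambda(b_i)\le N(t)$;
\item $b_i<t_0$ and $t<b_i<6^nt$.
\end{itemize}
In the first case $\Lambda(b_{i+1})=(1+c_1)\Lambda(b_i)$, and in the second $b_{i+1}=e^{-c_1n}b_i$. So at most $C(k)$ indices $i$ occur. For each of them we use the set $E_t$ of Lemma \ref{block}(2). This proves the proposition, and with it Theorem \ref{main}.
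\end{proof}

\subsection{Integral transference}
Here we work on a metric probability space under the standing assumptions of \cite{MM}. Let $J$ be an isoperimetric estimator: a continuous, concave, increasing minorant of the profile on $[0,\frac12]$, vanishing only at $0$. Then \eqref{ps} holds for Lipschitz functions, with $(-u^*)'J$ restricted to $(0,\frac12)$ \cite[Theorem 1]{MM}. It also holds for the signed rearrangement used there, and so does the next theorem.

Let $G>0$ be a weight with $\Gamma(t)=\int_t^{1/2}G<\infty$ for $t>0$. For $1\le q\le\infty$, put
\[
\mathcal A_q=\Big\|\frac{t\,\Gamma(t)}{J(t)}\Big\|_{L^{q'}\left((0,\frac12),\,G\,dt/\Gamma\right)},\qquad\frac1q+\frac1{q'}=1.
\]
Thus $\mathcal A_\infty$ is the last integral in \eqref{mm1}. The proof below shows that $\mathcal A_q\lesssim\mathcal A_\infty$. All implicit constants in this subsection are absolute.

\begin{theorem}\label{transf}
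Let $X$ be an r.i. space satisfying a lower $q$-estimate with constant $\kappa$, where $1\le q\le\infty$. Then, for every Lipschitz function $f$,
\begin{equation}\label{tr}
\int_0^{1/2}\|(f^*-f^*(t))\chi_{(0,t)}\|_{X^{[1]}}\,G(t)\,dt\lesssim\kappa\,\mathcal A_q\big\||\nabla f|\big\|_X.
\end{equation}
Moreover:
\begin{enumerate}
\item If $Q$ is bounded on $X$, one may replace $X^{[1]}$ by $X$, at the cost of a factor $\|Q\|_{X\to X}$.
\item If $P$ is bounded on $X$, one may replace the norm on the left by $\|(f^{**}-f^*)\chi_{(0,t)}\|_X$, at the cost of a factor $\|P\|_{X\to X}$.
\item Let $X=L^q$ with $q<\infty$. If $\mathcal A_q=\infty$, there is a space with profile $J$ on which the left side of \eqref{tr} is not bounded by any multiple of $\||\nabla f|\|_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a standard discretization (cf. \cite{GP}). The function $\omega(t)=t/J(t)$ increases, and $\omega(t)\le2\omega(s)$ for $s\le t\le2s$. For $j\in\mathbb Z$ with $2^j<\Gamma(0+)$, define $t_j$ by $\Gamma(t_j)=2^j$, and put $\beta_j=2^j\omega(t_j)$. For other $j$, put $t_j=\beta_j=0$. Let $I_j=(t_{j+1},t_j)$.

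The measure $G\,dt/\Gamma$ gives $I_j$ mass at most $\log2$, with equality if $t_{j+1}>0$. Also $\omega\Gamma\le2\beta_j$ on $I_j$, and $\omega\Gamma\ge\beta_j/2$ on $I_{j-1}$. Hence $\mathcal A_q\approx\|\beta\|_{\ell^{q'}}$.

Let $u=(-f^*)'J\chi_{(0,1/2)}$. By H\"older's inequality and \eqref{ps},
\begin{align*}
\int_0^{1/2}\|\omega u\chi_{(0,t)}\|_X\,G(t)\,dt&\le\sum_j2^j\sum_{i\ge j}\omega(t_i)\|u\chi_{I_i}\|_X\\
&=2\sum_i\beta_i\|u\chi_{I_i}\|_X\lesssim\kappa\,\mathcal A_q\big\||\nabla f|\big\|_X.
\end{align*}
On $(0,t)$ we have $f^*-f^*(t)=Q(\omega u\chi_{(0,t)})$ and $f^{**}-f^*=P(\omega u\chi_{(0,t)})$. This proves \eqref{tr}, (1) and (2).

For (3), extend $J$ symmetrically about $\frac12$. Give $(0,1)$ Lebesgue measure and the metric $|\int_s^tdz/J(z)|$. This is a copy of a symmetric log-concave measure on the line, and its profile is $J$ \cite{Bo}.

For each interval $(2^{-i-1},2^{-i}]$ that contains some $t_j$, retain only the largest such $j$. By the doubling property of $\omega$, the retained $\beta_j$ still have infinite $\ell^{q'}$ norm. For finitely many retained indices and $c_j\ge0$, let
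\[
u=\sum c_jt_j^{-1/q}\chi_{(t_j/2,t_j)},\qquad f(s)=\int_s^1\frac{u(z)}{J(z)}\,dz.
\]
Then $f=f^*$ is Lipschitz. The intervals have bounded overlap, so $\||\nabla f|\|_q=\|u\|_q\lesssim\|c\|_{\ell^q}$. For $t\in I_{j-1}$ and $s<t_j/2$ we have $f(s)-f(t)\ge\frac12c_jt_j^{-1/q}\omega(t_j)$. Therefore
\[
\int_0^{1/2}\|(f-f(t))\chi_{(0,t)}\|_q\,G(t)\,dt\gtrsim\sum c_j\beta_j.
\]
Since $(L^q)^{[1]}=L^q$, (3) follows by duality.
\end{proof}

For $q=1$ the condition reads $\sup_tt\,\Gamma(t)/J(t)<\infty$. When $J$ is the profile, this is the necessary condition of \cite[Corollary 1]{MM}, which is thus also sufficient for $L^1$.

For a concrete comparison, take the Gaussian profile and $G=t^{-1}\Lambda^{-1/2}(\log\Lambda)^{-\alpha}$. Then \eqref{mm1} requires $\alpha>1$. The exact range for $L^q$, $1<q<\infty$, is $\alpha>1-1/q$.

\section{Applications}\label{appl}

\subsection{Optimal dimension free targets}
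Fix one of the families $(Q_n)$, $(B_n)$ and one of the two norms on $D^kf$. Call an r.i. space $Y$ a \textbf{dimension free target} of $X$ if the constants in \eqref{sob} are bounded in $n$.

\begin{theorem}\label{opt}
Let $X$ be any r.i. space, and let $k\ge1$.
\begin{enumerate}
\item For all $n\ge1$, all open $\Omega\subset\mathbb R^n$ of measure one and all $f\in C_0^\infty(\Omega)$,
\[
\|f\|_{(X^{[k]})_{k,\log}}\le c(k)\big\||D^kf|\big\|_X.
\]
\item In each of the four cases there is a smallest dimension free target $Y_X$. It is given by
\[
\|h\|_{Y_X'}=\sup_{n>k}\ \sup_{\|g\|_X\le1}\int_0^1h^*\,H_ng^*\,dt.
\]
\item In each case $X_{k,\log}\subset Y_X\subset(X^{[k]})_{k,\log}$. In particular, $Y_X=X_{k,\log}$ if $\underline\alpha_X>0$.
\item For balls and the operator norm, $Y_X=(X^{[k]})_{k,\log}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $z=\log(1/t)$. The quotient $(s^{1/n}-t^{1/n})/\log(s/t)$ increases in $s$. For $t<s\le1$ it is therefore at most $(1-e^{-z/n})/z\le1/\max\{n,z\}$. Since $Q^k\chi_{(0,s)}(t)=\log^k(s/t)/k!$, it follows that
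\[
\|\chi_{(0,t)}H_ng^*\|_{X^{[k]}}\le\frac{k!\,n^{k/2}}{\max\{n,z\}^k}\|Q^kg^*\|_{X^{[k]}}\le\frac{k!\,n^{k/2}}{\max\{n,z\}^k}\|g\|_X.
\]
Integrating against $z^{k/2-1}dz$, we get $\|H_ng^*\|_{(X^{[k]})_{k,\log}}\le4(k-1)!\,\|g\|_X$. Theorem \ref{main} now gives (1) for $n>k$.

For $n\le k$, use the classical bound $\|f\|_\infty\lesssim\||D^kf|\|_1\le\||D^kf|\|_X/\|1\|_X$, together with $\|\chi_{(0,t)}\|_{X^{[k]}}\le\min\{1,k!z^{-k}\}\|1\|_X$. The first bound also shows that these dimensions impose no restriction on $Y$.

(2) The functional is a supremum of Lorentz norms, and it is finite at $h=1$ by the proof of (1). So it is an r.i. norm. By Theorem \ref{main}, $Y$ is a dimension free target exactly when $\|h\|_{Y_X'}\le C\|h\|_{Y'}$ for some $C$, that is, when $Y_X\subset Y$.

(3) The second inclusion follows from (1). In the rest of the proof $Y=Y_X$, and constants may depend on $X$. Let $n_j=2^j(k+1)$ and $a_j=e^{-n_j}$, $j\ge0$. Write
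\[
f^*=\min\{f^*,f^*(a_0)\}+\sum_jf_j,\qquad f_j=\big(\min\{f^*,f^*(a_{j+1})\}-f^*(a_j)\big)_+.
\]
Each $f_j$ decreases, is constant on $(0,a_{j+1}]$, and is dominated by $f^*\chi_{(0,a_j)}$. For $E=X$ or $E=X^{[k]}$, definition \eqref{mm2} gives
\begin{equation}\label{sum}
f^*(a_0)+\sum_jn_j^{k/2}\|f_j\|_E\lesssim\|f\|_{E_{k,\log}}.
\end{equation}
In dimension $n=n_j$ we have $\sigma\approx n^{-1/2}$ on $[a_{j+1},a_j]$. By \eqref{loc} and monotonicity, $f_j(t)\lesssim n^{k/2}H_nf_j(t/e)$ for all $t$. Hence $\|f_j\|_Y\lesssim n_j^{k/2}\|f_j\|_X$, and \eqref{sum} gives the first inclusion.

(4) By \eqref{sum}, it suffices to show that $\|f_j\|_Y\lesssim n^{k/2}\|f_j\|_{X^{[k]}}$, where now $n=n_{j+1}$. Let $h\ge0$ be decreasing, with $\|h\|_{Y'}\le1$. Averaging $h$ over $(0,e^{-n})$ does not change $\int f_jh$, so we may assume that $h$ is constant there. The same is then true of $P^kh$. Consequently,
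\[
\int_0^1f_jh\le\|f_j\|_{X^{[k]}}\|P^kh\|_{X'}=\|f_j\|_{X^{[k]}}\sup_g\int_0^1h\,Q^kg,
\]
where $g\ge0$ runs over the decreasing functions that are constant on $(0,e^{-n})$ and have $\|g\|_X\le1$.

For $a\ge e^{-n}$ and $\ell=\log(a/t)>0$ we have $K(t,a)\gtrsim n^{-k/2}\min\{\ell,n\}^k$. On the set $\{t:\ell>n\}$ the function $h$ is constant, and the mean of $\ell^k$ is $\lesssim n^k$. Hence $\int h\,Q^k\chi_{(0,a)}\lesssim n^{k/2}\int h\,H_n\chi_{(0,a)}$. By superposition, $\int h\,Q^kg\lesssim n^{k/2}\int h\,H_ng\le n^{k/2}$, as required.
\end{proof}

\subsection{Spaces close to $L^\infty$}

\begin{corollary}
\begin{enumerate}
\item Let $X=L^\infty$. For cubes, $Y_X=L^\infty$. For balls, $Y_X$ is the Lorentz space with norm $\int_0^1f^*(t)\Lambda(t)^{-1-(k-r)/2}\frac{dt}t$. In particular, for balls and $k\ge2$ the two norms on $D^kf$ give different optimal targets.
\item Let $\gamma>0$ and $X=\exp L^{1/\gamma}$. For cubes, for every $k$ and for both norms, $Y_X$ is the space defined by \eqref{fact}.
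\end{enumerate}
\end{corollary}

\begin{proof}
(1) We only have to consider $H_n1=K(\cdot,1)$. For cubes, $K\le1$. For balls,
\[
K(t,1)\le\big(\min\{\Lambda(t),n\}/\sqrt n\big)^{k-r},
\]
and these functions are bounded in the stated Lorentz space. On the other hand, $K(\cdot,1)\gtrsim n^{(k-r)/2}$ on $(0,e^{-n})$. So the fundamental function of $Y_X$ is $\lesssim\Lambda^{-(k-r)/2}$, and $Y_X$ contains that Lorentz space.

(2) Here constants may depend on $\gamma$. Since $\|g\|_X\approx\sup g^*/\Lambda^\gamma$, we only have to consider $g=\Lambda^\gamma$. We have $H_ng\le\rho^kg$. Integrating the bound $K(t,a)\le\min\{1,\sqrt n\,a^{1/n}\}$ against the measure $\nu$ that represents $g$, we also get $H_ng\lesssim(n\log n)^\gamma$. Thus
\[
H_ng\lesssim h_n:=\min\{1,\Lambda/n\}^k\min\{\Lambda,n\log n\}^\gamma,
\]
and $h_n^{**}\lesssim h_n$. The interval between $n$ and $n\log n$ meets a bounded number of the intervals $[j!,(j+1)!]$. Away from these, the terms of \eqref{fact} for $h_n$ decay geometrically. Hence \eqref{fact} defines a dimension free target.

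Conversely, suppose that $2n\le\Lambda(t)\le\frac14n\log n$. Then $t^{1/n}\ge n^{-1/4}$, so $K(t,e^nt)=1$ and $H_ng(t)\ge g(e^nt)\gtrsim g(t)$. For $n=j!/2$ and large $j$, this range contains $j!\le\Lambda\le(j+1)!$. The functions $g\chi_{\{j!\le\Lambda\le(j+1)!\}}$ are therefore bounded in $Y_X$. By the triangle inequality, $\|f\|_{Y_X}$ is dominated by \eqref{fact}.
\end{proof}

\subsection{Poincar\'e constants}

\begin{corollary}
Let $n>k$ and $X=Y=L^p$, $1\le p\le\infty$. Put $z=\min\{p,n\}/\sqrt n$. Then, uniformly in $p$ and $n$,
\[
\mathcal C(Q_n)\approx\min\{z,1\}^k,\qquad\mathcal C(B_n)\approx z^{k-r}\min\{z,1\}^r.
\]
\end{corollary}

\begin{proof}
Let $\phi(z)$ denote the right side in the case considered. By \eqref{elem}, $K(t,te^\ell)\le\phi(\min\{\ell,n\}/\sqrt n)$ whenever $te^\ell\le1$. Minkowski's inequality then gives
\[
\|H_n\|\le\int_0^ne^{-\ell/p}\,d\phi(\ell/\sqrt n)\lesssim\phi(z).
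\]
For the reverse bound, take $g=\chi_{(0,a)}$ with $a=e^{-n}$, and let $t=ae^{-\min\{p,n\}}$. Then $H_ng\ge K(t,a)\approx\phi(z)$ on $(0,t)$, and $(t/a)^{1/p}\ge1/e$. Now apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} C. Bennett and R. Sharpley, \textsl{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{Bo} S. G. Bobkov, \textsl{Extremal properties of half-spaces for log-concave distributions}, Ann. Probab. \textbf{24} (1996), 35--48.

\bibitem{CPS} A. Cianchi, L. Pick and L. Slav\'ikov\'a, \textsl{Higher-order Sobolev embeddings and isoperimetric inequalities}, Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \textsl{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{Do} \'O. Dom\'inguez, \textsl{Tractable embeddings of Besov spaces into small Lebesgue spaces}, Math. Nachr. \textbf{289} (2016), 1739--1759.

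\bibitem{EKP} D. E. Edmunds, R. Kerman and L. Pick, \textsl{Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms}, J. Funct. Anal. \textbf{170} (2000), 307--355.

\bibitem{FKS} A. Fiorenza, M. Krbec and H.-J. Schmeisser, \textsl{An improvement of dimension-free Sobolev imbeddings in r.i. spaces}, J. Funct. Anal. \textbf{267} (2014), 243--261.

\bibitem{GP} A. Gogatishvili and L. Pick, \textsl{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. \textbf{47} (2003), 311--358.

\bibitem{KP} R. Kerman and L. Pick, \textsl{Optimal Sobolev imbeddings}, Forum Math. \textbf{18} (2006), 535--570.

\bibitem{KS} M. Krbec and H.-J. Schmeisser, \textsl{On dimension-free Sobolev imbeddings I}, J. Math. Anal. Appl. \textbf{387} (2012), 114--125.

\bibitem{Ku} D. Kub\'i\v cek, \textsl{Optimal function spaces and Sobolev embeddings}, arXiv:2407.06307.

\bibitem{Ma} J. Mart\'in, \textsl{Oscillation functionals and embeddings in rearrangement-invariant spaces}, arXiv:2604.05804.

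\bibitem{MMadv} J. Mart\'in and M. Milman, \textsl{Pointwise symmetrization inequalities for Sobolev functions and applications}, Adv. Math. \textbf{225} (2010), 121--199.

\bibitem{MM} J. Mart\'in and M. Milman, \textsl{Integral isoperimetric transference and dimensionless Sobolev inequalities}, arXiv:1309.1980.

\bibitem{Mc} R. J. McCann, \textsl{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{Na} A. Naor, \textsl{Extension, separation and isomorphic reverse isoperimetry}, Mem. Eur. Math. Soc., EMS Press, 2024.

\bibitem{Ta} G. Talenti, \textsl{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Tr} H. Triebel, \textsl{Tractable embeddings of Besov spaces into Zygmund spaces}, Function Spaces IX, Banach Center Publ. \textbf{92}, Warsaw, 2011, 361--377.
\end{thebibliography}
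\end{document}
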